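\documentclass[preprint,pre,aps,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}

\title{Dense symmetry breaking in a magnetic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a damped magnetic dipole in an alternating field of amplitude $A$, which has a shift symmetry and an inversion symmetry. Numerical work has shown that, as $A$ grows, these symmetries are broken and later restored in one large chaotic attractor. We prove that, for every positive damping, broken symmetry persists on an open and dense set of large amplitudes. For generic large $A$, infinitely many stable periodic orbits of each possible symmetry coexist, with every allowed rotation number in a prescribed range. Moreover, for each of the three nontrivial symmetry operations, every interval of large amplitudes contains a symmetry-breaking pitchfork bifurcation, then period doublings, and then a set of positive measure with strange attractors on which that symmetry is restored. The proofs use no numerical input.
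\end{abstract}

\maketitle

A damped compass needle in a uniform, sinusoidally alternating field obeys, in the normalization of Kim \cite{Kim1},
\begin{equation}
\ddot x+\Gamma\dot x-A\cos 2\pi t\,\sin 2\pi x=0 .
\label{eq:MO}
\end{equation}
Here $x$ is the angle in units of a full turn, $\Gamma>0$ is the damping, and $A>0$ is the field amplitude. The same equation governs a particle in a standing wave \cite{Bialek}, and its period doublings have been seen in experiments \cite{Exp}.

With $y=\dot x$, Eq.~(\ref{eq:MO}) is a flow on the space of points $(x \bmod 1,\,y,\,t \bmod 1)$. The flow commutes with the shift and the inversion,
\begin{equation}
S_1(x,y,t)=(x+\tfrac12,\,y,\,t+\tfrac12),\qquad S_2(x,y,t)=(-x,\,-y,\,t),
\end{equation}
which generate the group $G=\{\id,S_1,S_2,S_1S_2\}$. The symmetry group of an invariant set consists of the elements of $G$ that preserve it.

Kim \cite{Kim1} followed two families of states numerically at $\Gamma=1.38$: the stationary states $x=0,\frac12$ and the rotations of period 1. Each family loses its symmetry in a pitchfork bifurcation, doubles its period up to chaos, and ends in one $G$-symmetric attractor. He later found several repetitions of this sequence at larger $A$, some of them following restabilizations of the stationary states \cite{Kim2}. The published analytical and rigorous results that we know for forced pendula are of a different kind. They give chaotic orbits, not necessarily attracting, by the Melnikov method \cite{KL}, by shooting \cite{HM}, or with computer assistance \cite{CAP}. Strange attractors are known for weakly forced dissipative homoclinic loops \cite{WO}.

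In this paper we prove that symmetry is broken and restored within every interval of large amplitudes, for every damping. We begin with the restrictions that symmetry imposes. The rotation number of a trajectory is $\rho=\lim x(t)/t$, with $x$ lifted to the real line. An invariant set has \emph{type} $(S,\rho)$ if its symmetry group is exactly $\{\id,S\}$ and all its trajectories have rotation number $\rho$. We call a type \emph{allowed} in the following cases:
\begin{itemize}
\item $S=S_2$ or $S=S_1S_2$, and $\rho=0$;
\item $S=S_1$, and $\rho$ is a ratio of two odd integers;
\item $S=\id$, and $\rho$ is rational.
\end{itemize}

\begin{proposition}
Let $\Gamma,A>0$. Every periodic orbit has an allowed type. A compact $G$-symmetric invariant set that has a dense trajectory, and whose section $t=0$ has finitely many components, contains both stationary states.
\end{proposition}

Our main result is that all allowed types occur densely. By a \emph{strange attractor} we mean a compact invariant set that attracts a set with nonempty interior and has a dense forward trajectory with a positive Lyapunov exponent.

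\begin{theorem}
For all $\Gamma>0$ and $\rho_0>0$ there is an $A_0$ with the following property. Let $(S,\rho)$ be allowed, with $|\rho|\le\rho_0$, and let $N\ge1$. Every open interval in $(A_0,\infty)$ has a subinterval in which the following occur, in order of increasing $A$.
\begin{enumerate}
\item[(i)] There is a stable periodic orbit of type $(S,\rho)$ and period greater than $N$.
\item[(ii)] If $S\ne\id$, this orbit undergoes a supercritical pitchfork bifurcation, which creates an $S$-conjugate pair of stable orbits of type $(\id,\rho)$.
\item[(iii)] The orbits of type $(\id,\rho)$ undergo $N$ successive supercritical period doublings.
\item[(iv)] For a set of amplitudes of positive Lebesgue measure, there is a strange attractor of type $(S,\rho)$.
\end{enumerate}
\end{theorem}

The orbits in (i) are hyperbolic, so they persist, with their type, under small changes of $A$. Intersecting the resulting open dense sets gives the following.

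\begin{corollary}
For an open dense set of $A>A_0$, stable periodic orbits of all four symmetries coexist. Hence the amplitudes at which a single transitive attractor attracts almost every trajectory are nowhere dense in $(A_0,\infty)$. For a residual set of $A>A_0$, there are infinitely many stable periodic orbits of each allowed type with $|\rho|\le\rho_0$.
\end{corollary}

The theorem rests on the density of homoclinic tangencies in the whole half-line $(A_0,\infty)$. Newhouse \cite{New} discovered that tangencies can be locally dense and then produce infinitely many sinks. The closest precedent for a half-line is Duarte's theorem on the conservative standard map \cite{Duarte}. Both use thick Cantor sets. Our map is not explicit, and we instead adjust the past and the future of an orbit alternately. The coding is the anti-integrable limit of Aubry and Abramovici \cite{AA}. Keeping the relative scale of two Cantor sets bounded is an idea of Moreira and Yoccoz \cite{MY}. Matching adiabatic motion across a short nonadiabatic region has been used to find periodic orbits of slow Hamiltonian systems \cite{Slow}. The view of symmetry breaking as period doubling of a reduced map follows Swift and Wiesenfeld \cite{SW}. General restrictions on the symmetry of attractors are studied in Ref.~\cite{MDG}.

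Let $P$ be the Poincar\'e time-1 map of the cylinder $t=0$. It multiplies areas by $e^{-\Gamma}$. It is also the square of the map obtained by flowing for time $\frac12$ and applying $S_1$.

\emph{Proof of Proposition 1.} The stationary states have type $(S_2,0)$. The symmetry group of any other periodic orbit acts on it faithfully by time shifts, and is therefore cyclic. Both $S_2$ and $S_1S_2$ change the sign of $\rho$. An $S_1$-symmetric orbit satisfies $x(t+\ell/2)=x(t)+m/2$ with $\ell,m$ odd, so that $\rho=m/\ell$.

In the second statement, $P$ permutes the components of the section cyclically. This cycle is the square of a permutation, so its length $k$ is odd. The involution $S_2$ commutes with the cycle, and hence preserves each component $X$. The union of the bounded components of the complement of $X$ is open, has finite area, and is invariant under $P^k$. It is therefore empty. The quotient of the cylinder by $S_2$ is a plane, with the stationary states as branch points, and the image of $X$ is a continuum that does not separate this plane. If it missed both branch points, it would lie in a disc that also misses them. Then $X$ would lie in two disjoint discs exchanged by $S_2$, which is impossible. Thus the set contains one stationary state, and by $S_1$ it contains the other. \eop

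We now reduce the motion at large $A$ to a map. Put
\[
\ve=(2\pi/A)^{1/3},\quad \gamma=\Gamma/2\pi,\quad b=e^{-\Gamma/2},\quad \theta=2\pi x,\quad \ve\tau=2\pi t-\pi/2 .
\]
With a prime for $d/d\tau$, Eq.~(\ref{eq:MO}) becomes
\begin{equation}
\theta''+\gamma\ve\,\theta'+\ve^{-1}\sin(\ve\tau)\sin\theta=0 .
\label{eq:scaled}
\end{equation}
We call a solution on $|\tau|\le\tau_\ve=\pi/(2\ve)$ a \emph{passage}. By $S_1$, every solution is a chain of passages. The potential wells are centered at odd multiples of $\pi$ for $\tau<0$ and at even multiples for $\tau>0$. A passage from the well at $\pi$ to the well at $(1+\sigma)\pi$ has \emph{shift} $\sigma$, an odd integer. We include the limit $\ve=0$, in which the equation on the whole line is
\begin{equation}
\theta''+\tau\sin\theta=0 .
\label{eq:limit}
\end{equation}

Let $q$ be the displacement from the center of a well, and put
\[
\omega^2=|\sin\ve\tau|/\ve,\qquad \mu=\omega e^{\gamma\ve\tau},\qquad p=q'/\omega,\qquad E=\tfrac12p^2+1-\cos q .
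\]
Then $q'=\omega p$ and $p'=-\omega\sin q-(\mu'/\mu)p$. Let $(I,\alpha)$ be the action-angle variables of the pendulum in $0<E<2$. Thus $0<I<I_s=8/\pi$, and the frequency is $\Omega(I)=1-I/8+O(I^2)$. In the variables $J=\mu I$ and $\alpha$ the motion has the Hamiltonian
\begin{equation}
\omega\mu\,E(J/\mu)+(\mu'/\mu)\,J\,W(J/\mu,\alpha).
\label{eq:ham}
\end{equation}
Here $IW$ is the Hamiltonian, vanishing at the center, of the smooth area-preserving vector field $I\partial_I-p\partial_p$. All derivatives of $W$ with respect to $\log I$ and $\alpha$ are bounded on $I\le\bar I$, for each $\bar I<I_s$.

\begin{lemma}
Fix $\bar I<I_s$ and let $\tau_0$ be large. Consider the solutions with $0<J(\pm\tau_0)\le\bar I\mu(\tau)$ for all $\tau_0\le\pm\tau\le\tau_\ve$. They have canonical coordinates $(J^\pm,\psi^\pm)$ with these properties.

(a) The pair $(\log J^\pm,\psi^\pm)$ differs from the value of $(\log J,\alpha)$ at $\pm\tau_0$ by $O(\tau_0^{-3/2})$, uniformly, with three derivatives in $\log J$, $\alpha$ and $\log\ve$. For fixed $\tau_0$ it converges in $C^3$ as $\ve\to0$. For $\ve=0$ we have $J^\pm=\lim_{\tau\to\pm\infty}J$. Reflection in the center of the well fixes $J^\pm$ and adds $\pi$ to $\psi^\pm$.

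(b) Fix $\tau_0$ and a compact range of positive actions, and let $\ve>0$ be small. A passage with outgoing coordinates $(J^+,\psi^+)$ is continued by the passage with incoming coordinates
\begin{equation}
J^-=bJ^+,\qquad \psi^-=\psi^++a-K\,j(J^-)\pmod{2\pi},
\label{eq:match}
\end{equation}
where
\[
a=\ve^{-3/2}\int_0^\pi\!\sqrt{\sin s}\,ds,\qquad K=\frac{1-b}{8\gamma b\,\ve},\qquad j(J)=J+O(\ve^{1/2}).
\]
The last estimate also holds for derivatives in $J$ and $\log\ve$.
\end{lemma}

\emph{Proof.} We use classical averaging \cite{AKN}. Say that a function has order $m$ if it and all its derivatives under $J\partial_J$, $\partial_\alpha$, $\tau\partial_\tau$ and $\ve\partial_\ve$ are $O(|\tau|^m)$ on a domain slightly larger than $J\le\bar I\mu$, $\tau_0\le|\tau|\le\tau_\ve$. Then $(\omega\Omega)^{\pm1}$ has order $\pm\frac12$, and $(\mu'/\mu)W$ has order $-1$.

Suppose that the angle-dependent part of the Hamiltonian is $JQ$, where $Q$ has zero mean and order $m\le-1$. Solve $\omega\Omega\,\partial_\alpha\chi=Q$ with $\chi$ of zero mean, so that $\chi$ has order $m-\frac12$. The time-one flow of $J\chi$ at frozen $\tau$, taken with the appropriate sign, removes $JQ$. The new terms come from $J\partial_\tau\chi$ and from Poisson brackets of $J\chi$ with $J$ times functions of order $-1$. They equal $J$ times a function of order $m-\frac32$. After six steps the Hamiltonian (\ref{eq:ham}) is $H(J,\tau)+JQ$, where $Q$ has order $-10$ and $\partial_JH-\omega\Omega(J/\mu)$ has order $-1$. The total change in $(\log J,\alpha)$ has order $-\frac32$.

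Now put $\psi=\alpha-\int_{\pm\tau_0}^{\tau}\partial_JH\,d\tau$, where the integral is taken at fixed $J$ and has order $\frac32$. This canonical change removes $H$. Each derivative in $\log J$, $\psi$ or $\log\ve$ now costs at most $|\tau|^{3/2}$. Hence the vector field for $(\log J,\psi)$ is $O(\tau^{-4})$, with three derivatives. Define $(J^\pm,\psi^\pm)$ as the value of $(J,\psi)$ at $\pm\tau_\ve$, or as its limit if $\ve=0$. Gronwall's inequality and dominated convergence give the estimates in (a). Every step commutes with the reflection $\alpha\to\alpha+\pi$.

The symmetry $S_1$ identifies $\tau_\ve$ with $-\tau_\ve$ and multiplies $\mu$ by $b$. The averaging steps are local in $\tau$ and commute with $(J,\mu)\to(bJ,b\mu)$. Therefore $J^-=bJ^+$ exactly, and $\psi^--\psi^+$ is the integral of $\partial_JH(J^+,\tau)$ over $\tau_0\le\tau\le2\tau_\ve-\tau_0$. Since
\[
\omega\Omega(J/\mu)=\omega-\tfrac18Je^{-\gamma\ve\tau}+O(J^2/\omega),
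\]
this integral is $a-KbJ^++O(\ve^{-1/2})$, with derivatives. We define $j$ by Eq.~(\ref{eq:match}). \eop

From now on we write $j=j(J^-)$ and $\phi=\psi^-$. A passage determines the next value of $j$, denoted by $\cJ(j,\phi)$, and the outgoing phase $\psi^+=\Psi(j,\phi)$. Near any compact set of nonconstant solutions of Eq.~(\ref{eq:limit}) that are trapped at both ends, $(\cJ,\Psi)$ converges in $C^3$ to the limiting $(bJ^+,\psi^+)$. Its derivative under $\ve\partial_\ve$ is bounded.

We next study Eq.~(\ref{eq:limit}), identifying a solution with the point $(\theta(0),\theta'(0))$. The energy $E$ does not increase with $|\tau|$, so a solution that reaches $E<2$ stays trapped. Let $U^-$ be the set of solutions trapped in the well at $\pi$ as $\tau\to-\infty$. Let $U^+_\sigma$ be the set trapped in the well at $(1+\sigma)\pi$ as $\tau\to+\infty$. The vector field in the last proof can be integrated from infinity, so each pair $(J^\pm,\psi^\pm)$ belongs to exactly one solution in a given well. Changing $\tau_0$ only adds a function of $J^\pm$ to $\psi^\pm$. Thus $U^-$ and $U_\sigma^+$ are open discs, filled by nested level curves of $J^\pm$ around a constant solution. We call these curves \emph{circles}. A circle bounds a compact disc of area $2\pi J^\pm$.

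Below, $C$ denotes positive constants, and $\asymp$ means equality up to a bounded positive factor. At a small distance $r$ from $(\pi,0)$,
\begin{equation}
J^-\asymp r^2,\qquad |\nabla J^-|\asymp r,\qquad \text{curvature of the circle}\asymp 1/r .
\label{eq:small}
\end{equation}
Indeed, $(\sqrt{2I},\alpha)$ are polar coordinates of a smooth chart. By Lemma 1(a), small circles at time $-\tau_0$ are $C^2$-close to round ones in this chart, after rescaling to unit size. The flow from $-\tau_0$ to $0$ is a fixed diffeomorphism, which is nearly linear on small scales.

\begin{lemma}
Let a solution of Eq.~(\ref{eq:limit}) satisfy $|\theta-\pi|<\pi/2$ on $[0,T)$ and $|\theta(T)-\pi|=\pi/2$. If $T$ is large, it is trapped in the well that contains $\theta(T)$. As $T\to\infty$ we have, uniformly, $J^+=(I_s+o(1))\sqrt T$. The first two derivatives of $(\theta,\theta')$ with respect to $\psi^+$, at the fixed time $T$, are bounded by $\exp o(T^{3/2})$.
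\end{lemma}

\emph{Proof.} By reflection we may take $\theta(T)=\pi/2$. Put $h=2-E=1+\cos\theta-\theta'^2/(2\tau)$. Then
\[
(\tau h)'=1+\cos\theta,\qquad h'=\theta'^2/(2\tau^2).
\]
At some time in $[0,T/2]$ we have $|\theta'|\le2\pi/T$. From then until $T$ it follows that $\tau h\ge-2\pi^2/T^2$, and hence $|\theta'|\le2\sqrt T$. So $1+\cos\theta>\frac14$ during a final time interval of length $\pi/(8\sqrt T)$. On the other hand, $(\theta-\pi)''=V(\theta-\pi)$ with $V>1$ on $[2,T]$. There the maximum principle gives $|\theta-\pi|\le\frac\pi2(e^{2-\tau}+e^{\tau-T})$. Integrating $(\tau h)'$, we obtain
\[
C^{-1}T^{-3/2}\le h(T)\le C/T .
\]
In particular the solution is trapped.

Fix $0<\eta\le\frac16$. For large $T$ we have $h\le3\eta$ on $[T,(1+\eta)T]$, because $h'\le2/\tau$. On this interval $p^2+\theta\sin\theta\ge\sqrt h$. For $|\theta|\le\pi/2$ this follows from $p^2\ge1$, and for $|\theta|\ge\pi/2$ it follows from $2\cos^2(\theta/2)\ge h$. Therefore
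\[
2\theta'^2=(\theta\theta')'+\tau(p^2+\theta\sin\theta)\ge(\theta\theta')'+T\sqrt h .
\]
With $Y(\tau)=\int_T^\tau\sqrt h$, integration gives $Y'^2=h\ge(TY-C\sqrt T)/(16T^2)$. For $\tau\ge T+\sqrt T$, the lower bound on $h(T)$ gives $Y\ge C^{-1}T^{-1/4}$, and so $Y'^2\ge Y/(32T)$. Integrating this inequality yields
\[
C^{-1}\eta^2\le h\le3\eta\qquad\text{at }\tau=(1+\eta)T .
\]

We may thus apply Lemma 1(a) with $\tau_0=(1+\eta)T$ and with $\bar I$ depending only on $\eta$. It gives $J^+=(1+o(1))\sqrt{\tau_0}\,I(\tau_0)$, and it bounds the $\psi^+$-derivatives of $(\theta,p)$ at $\tau_0$ by a constant $C_\eta$. The vector field for $(\theta,p)$ has first and second derivatives $O(\sqrt T)$ on $[T,\tau_0]$. Going back to time $T$ therefore costs at most a factor $C\exp(C\eta T^{3/2})$. Since $\eta$ is arbitrary, the lemma follows. \eop

\begin{lemma}
For every large $c$, Eq.~(\ref{eq:limit}) has a passage of shift 1 at which
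\[
\partial_\phi\cJ=0,\qquad \partial_\phi^2\cJ>0,\qquad \partial_j\cJ=-bc .
\]
Its actions satisfy $J^-\to0$ and $J^+\to\infty$ as $c\to\infty$.
\end{lemma}

\emph{Proof.} We minimize $cJ^-+J^+$ on $U^-\cap U_1^+$, where its sublevel sets are compact. The trial point $(\pi+c^{-1/2},0)$ lies in this set by Lemma 2, and has $cJ^-=O(1)$. Up to its exit time $T_0$ it satisfies $\theta''\ge(2/\pi)\tau(\theta-\pi)$. Comparison with the Airy equation gives
\[
\tfrac23T_0^{3/2}\le\bigl(\sqrt{\pi/8}+o(1)\bigr)\log c,\qquad \sqrt{\pi/8}<\tfrac23 .
\]
The minimum is therefore attained, and is at most $(I_s+o(1))\sqrt{T_0}$.

Let $r$ be the distance of a minimizer from $(\pi,0)$. By Eq.~(\ref{eq:small}), $r\le c^{-1/3}$. Its exit time $T$ thus tends to infinity, and Lemma 2 gives $T\le(1+o(1))T_0$. Since $|\theta''|\le\tau|\theta-\pi|$, we also have $\pi/2\le Cr\exp(\frac23T^{3/2})$, so that $r\ge c^{-2/3}$. At the minimizer $\nabla J^+=-c\nabla J^-$. This gives the two first derivatives in the lemma, and also
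\[
B:=|\nabla J^+|\asymp cr\ge c^{1/3}.
\]

It remains to compare the curvatures of the two tangent circles. Let $\zeta$ and $\xi$ be the first and second derivatives of $\theta(\tau)$ with respect to $\psi^+$. They satisfy
\[
\zeta''=-\tau\zeta\cos\theta,\qquad (\zeta\xi'-\zeta'\xi)'=\tau\zeta^3\sin\theta .
\]
Because the coordinates are canonical, $(\zeta,\zeta')$ has length $B$ at $\tau=0$. At $\tau=T$, the quantities $\zeta,\zeta',\xi,\xi'$ are bounded by $c^{o(1)}$, by Lemma 2. On $[0,T]$ we have $\cos\theta\le0$, so $|\zeta|$ is convex and hence at most $B$. The curvature of the outgoing circle is therefore
\[
B^{-3}\,|\zeta\xi'-\zeta'\xi|_{\tau=0}\le1+T^2=O\bigl((\log c)^{4/3}\bigr).
\]
By Eq.~(\ref{eq:small}), the incoming circle has curvature at least $C^{-1}c^{1/3}$. Hence $\partial_\phi^2\cJ\neq0$, and it is positive because the point is a minimum. \eop

We call a passage \emph{transverse} if $\partial_\phi\cJ\ne0$. The notation $v\to\bar v$ means a passage of Eq.~(\ref{eq:limit}) with $j=v$ and $\cJ=\bar v$.

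\begin{lemma}
(a) For every $v>0$ and almost every large $\bar v$, there are transverse passages $v\to\bar v$ and $\bar v\to v$ of shift 1.

(b) For each odd $\sigma$ there is a $C_\sigma$ such that, for every $v\ge C_\sigma$ and almost every $\bar v\ge C_\sigma$, there is a transverse passage $v\to\bar v$ of shift $\sigma$.

(c) For every $v>0$ there is an open arc of transverse passages of shift 1 with $j=v$ that ends at a passage with $\partial_\phi\cJ=0$.
\end{lemma}

\emph{Proof.} A disc bounded by an incoming circle and a disc bounded by an outgoing circle cannot contain one another, since neither contains the center of the other. If the discs meet, so do the circles. Sard's theorem on either circle then gives transversality for almost every value of the other action.

By Lemma 2, every incoming disc meets $U_1^+$, and hence meets all large discs in $U_1^+$. The reversal $\theta(\tau)\to(2+\sigma)\pi-\theta(-\tau)$ preserves Eq.~(\ref{eq:limit}), and exchanges $(U^-,J^-)$ with $(U_\sigma^+,J^+)$. Taking $\sigma=1$ completes the proof of (a).

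The reversal fixes each point of the line $\theta(0)=(1+\sigma/2)\pi$. For (b) it is thus enough to show that $U^-$ meets this line. Traced backward from $\tau=0$, a nonconstant solution is monotone until its first turning point, and is trapped from then on. So on $U^-$ we have $|\theta(\tau)-\pi|\le\max(\pi,|\theta(0)-\pi|)$ for $\tau\le0$. As $|\theta''|\le1$ on $[-1,0]$, a bound on $\theta(0)$ would imply a bound on $\theta'(0)$. But $U^-$ has infinite area. Being connected and symmetric about $(\pi,0)$, it meets every line $\theta(0)=\text{const}$.

On the part of the circle $j=v$ that lies in $U_1^+$, the function $J^+$ is unbounded and has compact sublevel sets. It therefore tends to infinity at both ends of each component. To obtain (c), start at a noncritical point and descend to the first critical point. \eop

We now assemble passages into orbits. Fix a large $c$ with $bc$ irrational, and call the passage of Lemma 3 the \emph{fold}, $v_0\to v_1$. Apply Lemma 4(c) with $v=v_1$, and let $v_2$ be the value of $\cJ$ at the end of the arc. For $v$ on one side of $v_2$ we get a transverse passage $v_1\to v$, whose \emph{rate} $\lambda(v)=1/|\partial_\phi\cJ|$ tends to infinity as $v$ tends to $v_2$. We call these passages \emph{tunable}. By Lemma 4(a,b), we can choose a large $v_3$, and then a large $v_4$, for which there are transverse passages
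\[
v_1\to v_3,\quad v_2\to v_3,\quad v_3\to v_0,\quad v_3\to v_1,\quad v_4\to v_3
\]
of shift 1, and $v_3\to v_4$ of every odd shift $|\sigma|\le5\rho_0+6$. We call these finitely many passages \emph{fixed}.

Near a transverse passage, or a compact arc of them, the two phases are functions of the two actions for small $\ve$:
\[
\phi=f(j,\cJ),\qquad \Psi=g(j,\cJ).
\]
At $\ve=0$ the map $(\cJ,\Psi)$ has Jacobian $b$, so $\partial_2f=1/\partial_\phi\cJ$ and $\partial_1g=-b/\partial_\phi\cJ$. For the fixed passages we choose rectangles on which $|\partial_2f|$ and $|\partial_1g|$ lie between $C_0^{-1}$ and $C_0$.

The remaining constants are chosen in the following order.
\begin{enumerate}
\item Take $L$ large, and take $v_-,v_*,v_+$ near $v_2$ with $\lambda(v_\pm)=L^{\pm1}\lambda(v_*)$.
\item Take $\delta$ so small that $\partial_2f$ and $\partial_1g$ vary by less than a factor 2 within $3\delta$ of each of $(v_1,v_\pm)$ and $(v_1,v_*)$.
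\item Take $v_\sharp$ near $v_2$ with $R=\lambda(v_\sharp)$ very large.
\item Take a small $\delta'\le\delta$ with the property in item 2 at $(v_1,v_\sharp)$.
\item Take $\ve$ small. This determines $A_0$.
\end{enumerate}
Constants in $O(1/K)$ may depend on items 1--4. We arrange that the actions used near $v_0$ are distinct from all other actions used.

A \emph{pattern} consists of an integer $\ell\ge1$, an $\ell$-periodic sequence of odd shifts $|\sigma_k|\le5\rho_0+6$, and a number $\kappa\in\{0,1\}$. Our estimates will be uniform in the pattern. Passage $n$ leads from the action $j_n$ to the action $j_{n+1}$. Block $k$ consists of passages $5k+1,\dots,5k+5$, whose initial actions are to be near
\[
(v_1,v_2,v_3,v_4,v_3)\quad\text{if }k\ne-1,\qquad (v_1,v_3,v_4,v_3,v_0)\quad\text{if }k=-1 .
\]
Thus passage 0 is the fold. In block $k$ we use the passage $v_3\to v_4$ of shift $\sigma_k$, so that the block has total shift $4+\sigma_k$. Put $\kappa_n=\kappa$ if $n\equiv1\pmod{5\ell}$, and $\kappa_n=0$ otherwise. When $\kappa_n=1$ we reflect the solution before passage $n$.

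Consider real sequences $u=(u_n)$ in the following box. The entries $u_0,u_1,u_2$ lie within $2\delta'$ of $v_0,v_1,v_\sharp$. At the other places marked $v_2$, the entry lies within $2\delta$ of the smallest interval containing $v_\pm$ and $v_*$. Each remaining entry lies within $2\delta$ of its listed value. Let $\phi$ range over a small interval around the phase of the fold. We solve
\begin{equation}
j_n=u_n+K^{-1}(g_{n-1}-f_n),\qquad n\in\mathbb Z .
\label{eq:chain}
\end{equation}
For $n\ne0$, $f_n$ and $g_n$ are the functions of passage $n$, evaluated at $(j_n,j_{n+1})$. For the fold, $f_0=\phi$ and $g_0=\Psi(j_0,\phi)$. For large $K$, Eq.~(\ref{eq:chain}) is a contraction in the supremum norm. Its solution is $j=u+O(1/K)$, with derivatives in $(u,\phi)$. Put
\[
M(u,\phi)=\cJ(j_0,\phi)-j_1,\qquad \Delta(u)=\min_\phi M(u,\phi).
\]
Since $M=\cJ(u_0,\phi)-u_1+O(1/K)$ in $C^2$, the minimum is unique, interior and nondegenerate. Its position has bounded derivatives in $u$.

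We call $u$ a \emph{lattice sequence} if $Ku_n\equiv a+\pi\kappa_n\pmod{2\pi}$ for all $n$. For such a sequence, Eq.~(\ref{eq:chain}) gives the phase relation in Eq.~(\ref{eq:match}), including the reflections. Every zero of $M$ then yields an exact solution of Eq.~(\ref{eq:MO}).

\begin{lemma}
The derivatives $w_n=\partial\Delta/\partial u_n$ satisfy $w_0=\partial_j\cJ+O(1/K)$ and $w_1=-1+O(1/K)$. For $n\ge1$,
\begin{equation}
\frac{Kw_{n+1}}{w_n}=-\partial_2f_n(u_n,u_{n+1})\,e^{d_n},\qquad
\frac{Kw_{-n}}{w_{1-n}}=\partial_1g_{-n}(u_{-n},u_{1-n})\,e^{d_{-n}},
\label{eq:weights}
\end{equation}
where $d_n=O(1/K)$ and $\sum_{n\ne0}|\partial d_n/\partial u_m|=O(1/K)$, uniformly in $n$, $m$ and $u$.
\end{lemma}

\emph{Proof.} At the minimum we may differentiate $M$ with $\phi$ held fixed. The matrix $\partial j/\partial u$ is the inverse of a tridiagonal matrix, and equals the identity plus $O(1/K)$ on both summable and bounded sequences. This gives $w_0$ and $w_1$, and shows that $w$ is bounded. For $n\ne0,1$, transposing the linearization of Eq.~(\ref{eq:chain}) gives
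\[
(K-\beta_n)w_n=w_{n+1}\,\partial_1g_n-w_{n-1}\,\partial_2f_{n-1},\qquad \beta_n=\partial_2g_{n-1}-\partial_1f_n .
\]
Given $w_1$, this recurrence has a unique bounded solution on $n\ge2$. That solution is $w_{n+1}=s_nw_n/K$, where $s$ is the bounded solution of the contraction
\[
s_n=\frac{-\partial_2f_n}{1-\beta_{n+1}/K-s_{n+1}\,\partial_1g_{n+1}/K^2}\,.
\]
The total derivative of $j-u$ with respect to one $u_m$ has summable norm $O(1/K)$. This includes the motion of the minimum, because $\phi$ enters only two of the equations (\ref{eq:chain}), with a factor $1/K$. Differentiating the contraction shows that $\partial s/\partial u_m$ has bounded summable norm. Thus the logarithm of the denominator satisfies the bounds claimed for $d_n$. So does the error made by evaluating $\log|\partial_2f_n|$ at $u$ instead of $j$, since $f_n$ is bounded in $C^3$. The same argument on $n\le-1$ gives the second formula. \eop

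The next lemma is the central step. The entries on one side of the fold move $\Delta$ through a set with gaps at every scale. We fill these gaps with the entries on the other side.

\begin{lemma}
Let $A>A_0$ and fix a pattern. Let $u^*$ be the $5\ell$-periodic lattice sequence nearest to the repeated block $(v_1,v_*,v_3,v_4,v_3)$. There are lattice sequences $u$, at a fixed distance from the boundary of the box and equal to $u^*$ at all but finitely many places, for which $|\Delta(u)|$ is arbitrarily small.
\end{lemma}

\emph{Proof.} Start from $u^*$, and replace $u_{-4},\dots,u_2$ by the lattice points nearest to $v_1,v_3,v_4,v_3,v_0,v_1,v_\sharp$. Then $\Delta=o(1)$ as $\ve\to0$. Moving $u_1$ by $o(1)$ along its lattice gives $|K\Delta|\le4$. Moving $u_0$ and $u_1$ by bounded numbers $k_0$ and $k_1$ of lattice steps changes $K\Delta$ by $-2\pi(bck_0+k_1)+o(1)$. Since $bc$ is irrational, for any fixed $\eta>0$ a finite set of pairs $(k_0,k_1)$ suffices to achieve
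\begin{equation}
|\Delta|\le\eta/K
\label{eq:start}
\end{equation}
for all small $\ve$.

We continue in stages $n=1,2,\dots$. Let $R_n=|w_{n+1}/w_{-n}|$. Stage $n$ consists of three moves.
\begin{enumerate}
\item If $n=8,13,18,\dots$, the place $-n$ is marked $v_2$. Move $u_{-n}$ to $v_+$ if $R_n>R$, and to $v_-$ otherwise. For other $n$ do nothing.
\item Move $u_{n+1}$ by at most $\delta$ (at most $\delta'$ if $n=1$) to a zero of $\Delta$, and round it to the lattice.
\item Move $u_{-n}$ by at most $\delta$ to a zero of $\Delta$, and round it to the lattice.
\end{enumerate}

We first show that, for any moves of these sizes,
\begin{equation}
R_n\asymp R\quad\text{throughout stage }n,
\label{eq:ratio}
\end{equation}
with constants independent of $n$, $R$ and $\ve$. By Eq.~(\ref{eq:weights}),
\[
\log R_n=\log|w_1/w_0|+\sum_{i=1}^n\bigl(\log|\partial_2f_i|-\log|\partial_1g_{-i}|+d_i-d_{-i}\bigr).
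\]
Passage 1 contributes $\log R+O(1)$, and every other term is bounded independently of $R$. This proves Eq.~(\ref{eq:ratio}) for $n\le8$.

For $n=8,13,\dots$, compare $\log R_n$ at the start of stage $n$ with $\log R_{n+5}$ at the start of stage $n+5$. Ten entries have moved. Among the old passages only $n$ and $-n$ involve these entries, and both are fixed passages. The old errors $d_i$ change by $O(1/K)$ in total. The ten new passages consist of eight fixed ones, one tunable passage near $v_*$ in the future, and one near $v_\pm$ in the past. The increment is therefore $\mp\log L+O(1)$, where the bound on the last term depends on $C_0$, $b$ and the fold, but not on $L$. We take $\log L$ larger than this bound. The increments are then bounded and always directed toward $\log R$. The changes at intermediate moments are bounded too, and Eq.~(\ref{eq:ratio}) follows.

We now show by induction that the zeros in moves 2 and 3 exist. By Lemma 5, $w_{n+1}$ and $w_{-n}$ keep their signs during stage $n$, and change by factors bounded independently of $n$, $R$ and $\ve$. For $n=1$ we have $|w_2|\asymp R/K$, so move 2 is possible if $\eta$ in Eq.~(\ref{eq:start}) is small enough. For $n\ge2$, the last rounding of the previous stage leaves
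\[
|\Delta|\le C|w_{1-n}|/K\le C|w_{-n}| .
\]
Move 1 preserves a bound of this form. By Eq.~(\ref{eq:ratio}), move 2 can change $\Delta$ by $C^{-1}\delta R|w_{-n}|$ in either direction. This suffices, because $R$ was chosen after $\delta$. For every $n\ge1$, rounding then leaves
\[
|\Delta|\le C|w_{n+1}|/K\le CR|w_{-n}|/K .
\]
Move 3 can change $\Delta$ by $C^{-1}\delta|w_{-n}|$ in either direction. This suffices, because $K$ was chosen after $R$. The stage ends with $|\Delta|\le C|w_{-n}|/K$, where $C$ comes from the last rounding alone and does not grow with $n$. Finally, $w_{-n}\to0$ by Eq.~(\ref{eq:weights}). \eop

We can now produce the tangencies. Take a sequence from Lemma 6, and vary $A$ with the integers $(Ku_n-a)/\pi$ held fixed. Let $D=3A\partial_A=-\ve\partial_\ve$ and $Z=3a/(2K)\asymp\ve^{-1/2}$. Then $Du_n=Z-u_n$, and Eq.~(\ref{eq:chain}) gives $Dj_n=Z+O(1)$. Since $\partial_j\cJ<0$ near the fold,
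\begin{equation}
D\Delta=(\partial_j\cJ-1)Z+O(1)\le-Z/2 .
\label{eq:unfold}
\end{equation}
Hence $\Delta$ can be made zero by changing $\log A$ by $O(|\Delta|/Z)$. The entries move by $O(|\Delta|)$ and stay in the box. For each pattern, the amplitudes obtained in this way are thus dense in $(A_0,\infty)$.

Let $F_A$ be the following analytic diffeomorphism of the $(\theta,\theta')$ plane. Flow from $\tau=0$ for $5\ell$ half periods, translate $\theta$ by $-\pi\sum_{k=1}^{\ell}(4+\sigma_k)$, and, if $\kappa=1$, reflect in $(\pi,0)$. This is the flow composed with the symmetry
\[
S=S_1^{\,\ell}S_2^{\,\kappa},
\]
and its Jacobian is $b^{5\ell}<1$. Solving Eq.~(\ref{eq:chain}) for $u^*$, with an ordinary block in place of the exceptional one, gives a fixed point of $F_A$. The linearized recurrence has diagonal $K+O(1)$ and bounded off-diagonal entries. By contraction on the two half-lines, it has one nonzero solution that decays forward and one that decays backward. The fixed point is therefore a saddle.

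The equations (\ref{eq:chain}) with $n\le0$ define a curve $j_0=j_0(\phi)$. Since $u=u^*$ far in the past, the contraction estimate shows that its backward orbits converge uniformly to the saddle. It is thus an arc of the unstable manifold. In the same way, the equations with $n\ge1$ define $j_1$ as a function of the outgoing phase $g_0$, and this graph is an arc of the stable manifold. The function $M$ measures the separation of the two arcs after the fold. So $\Delta=0$ is a quadratic homoclinic tangency. By Eq.~(\ref{eq:unfold}) it unfolds generically, and two intersections are created as $A$ increases.

We use three published facts.
\begin{enumerate}
\item[(F1)] Let a smooth family $F_A$ generically unfold a quadratic homoclinic tangency of a saddle fixed point whose Jacobian has modulus less than 1. For each large $n$ there are a parameter interval and a box $V_n$, shrinking to the tangency, such that the orbits of $V_n$ follow the homoclinic orbit once in $n$ iterates. In suitable coordinates and with a new parameter $\nu$, the map $F_A^n$ on $V_n$ is $(X,Y)\mapsto(0,\nu-Y^2)+o(1)$. The error tends to zero with any fixed number of derivatives on bounded sets of $(X,Y,\nu)$. The parameter $\nu$ increases in the direction in which intersections are created. See Ref.~\cite{PT}, and Ref.~\cite{GST} for the version without nonresonance conditions.
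\item[(F2)] The map $Y\mapsto\nu-Y^2$ has a stable fixed point for $-\frac14<\nu<\frac34$. The successive period doublings starting at $\nu=\frac34$ are nondegenerate and supercritical. This follows from the negative Schwarzian derivative and the transversality of the multiplier \cite{1D}. Any finite number of them persist under smooth perturbation.
\item[(F3)] A family of diffeomorphisms sufficiently close to the limit family in (F1) has a strange attractor $\Lambda$ for a set of $\nu$ near 2 of positive measure. The set $\Lambda$ is the closure of the unstable manifold of a fixed point \cite{MV}. The transverse homoclinic points of this fixed point are dense in $\Lambda$ \cite{Cao}, so the map is topologically mixing on $\Lambda$.
\end{enumerate}

\emph{Proof of Theorem 1.} Given a pattern, choose a tangency in the prescribed interval of amplitudes. Apply (F1) with $n$ large and odd, and put $\mathcal R=F_A^n$. The tangency point is not stationary, so the four images of $V_n$ under $G$ are disjoint. The action is invariant under $G$. It is near $v_0$ exactly once along the homoclinic orbit, and never on the saddle. Consequently, if $z$ and $\mathcal R z$ lie in $V_n$, the trajectory through $z$ next meets one of these four images at $S^n\mathcal R z=S\mathcal R z$, after the time $5\ell n/2$.

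A fixed point $z$ of $\mathcal R$ thus gives a periodic trajectory that meets the four boxes in $\{z,Sz\}$. Its symmetry group is exactly $\{\id,S\}$, and its period is at least $5\ell n/2$. With (F2) this proves (i), apart from the value of $\rho$.

If $S\ne\id$, the return map of the flow to $V_n$ is $\mathcal R^2$. The first period doubling of $\mathcal R$ is then a supercritical pitchfork bifurcation of the flow. The new cycle $\{z_1,z_2\}$ gives two conjugate trajectories, which meet the boxes in $\{z_1,Sz_2\}$ and $\{z_2,Sz_1\}$. Neither has any symmetry. The later doublings of $\mathcal R$ are period doublings of these asymmetric trajectories. If $S=\id$, every doubling of $\mathcal R$ is a period doubling of the flow. This proves (ii) and (iii).

The trajectories through the attractor $\Lambda$ of (F3) form a compact set that meets the boxes in $\Lambda\cup S\Lambda$. Its symmetry group is exactly $\{\id,S\}$. Since $\mathcal R$ is mixing on $\Lambda$, a point with a dense $\mathcal R$-orbit also has a dense $\mathcal R^2$-orbit. The set is therefore a strange attractor of the flow, which proves (iv).

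It remains to choose the patterns. We first treat the oscillating states with a reflection symmetry. Take $\kappa=1$, with $\ell=2$ for $S=S_2$ and $\ell=1$ for $S=S_1S_2$. The two reflections in $F_A^2$ cancel the translations. Hence the lifted angle stays bounded, and $\rho=0$.

We next treat the rotational states, together with the asymmetric states of rotation number zero. Take $\kappa=0$ and write $\rho=m/\ell$, with $m$ and $\ell$ both odd if $S=S_1$ and both even if $S=\id$. As $m\equiv\ell\pmod2$, there are $\ell$ odd integers $4+\sigma_k$, each within 2 of $5\rho$, whose sum is $5m$. They satisfy $|\sigma_k|\le5\rho_0+6$. Up to a bounded error in total, $x$ advances by $5m/2$ in each time $5\ell/2$. Every trajectory constructed above thus has rotation number $\rho$. \eop

The strange attractors in (iv) have finitely many pieces and avoid the stationary states. Together with Proposition 1, this determines the possible symmetry groups of such attractors: they are exactly the four proper subgroups of $G$. Each occurs with positive probability in every interval of large amplitudes.

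Some questions remain open. The threshold $A_0$ is not explicit, so we have not verified the particular bifurcation values of Ref.~\cite{Kim1}. We have proved that a broken symmetry returns later in the same window, but we have not located the crisis at which it returns. Nor have we proved that a $G$-symmetric strange attractor exists. If one does exist at a generic large amplitude, Corollary 1 shows that it coexists with infinitely many attractors of broken symmetry.

\end{document}
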